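\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\low}{\operatorname{low}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\title{\bf On the number of knots that share a shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a knot shadow with $n$ crossings, and let $f(S)$ be the number of knot types among the $2^n$ diagrams of $S$. Medina, Ram\'{\i}rez-Alfons\'{\i}n and Salazar asked how large $f(S)$ must be. A prime shadow that consists of a few long twist regions has few knots. We show that this is the only obstruction: a prime shadow with $t$ twist regions satisfies $f(S)\ge 2^{\Omega(t^{1/23})}$. We also show that every shadow of tree-width $w$ yields $2^{\Omega(w^2)}$ knot types, so that grid-like shadows yield exponentially many, and that every reduced shadow yields at least $n$, as asked by Medina and Salazar. The last two bounds are best possible, the first of them up to the constant in the exponent.
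\end{abstract}

\section{Introduction}

Knots are tame and unoriented, and are considered up to ambient isotopy. In particular, a chiral knot and its mirror image count as two knot types. All shadows are shadows of knots, drawn on the sphere.

\subsection{Our main result}

The {\em shadow} of a knot diagram is the $4$-regular plane graph that remains when the over/under information is forgotten. A shadow $S$ with $n$ vertices underlies $2^n$ diagrams, any two of which differ by crossing exchanges. We let $f(S)$ denote the number of knot types that these diagrams represent.

The problem of estimating $f(S)$ is the one that led Medina, Ram\'{\i}rez-Alfons\'{\i}n and Salazar to their study of unknot diagrams, and they left it open \cite[Section 10]{MRS}. To our knowledge, not even a linear lower bound was known for any general class of shadows, such as the reduced or the prime ones.

There are three visible reasons for $f(S)$ to be small. The first is the presence of cut-vertices, that is, of nugatory crossings, whose signs are irrelevant. A shadow without cut-vertices is {\em reduced}. The second is that connected summands commute: a connected sum of $k$ trefoil shadows has only $\binom{k+2}{2}$ knot types. A shadow is {\em prime} if it has at least two vertices and no $2$-edge cut.

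The third reason is that crossings along a chain of digons commute. Call two vertices equivalent if they are joined by two parallel edges, and call the classes of the equivalence relation so generated the {\em twist regions} of $S$. The usual shadow of the $(2,n)$ torus knot is prime and has a single twist region, and it has only $n$ knot types. Our main result is that for prime shadows there is no further reason.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that every prime shadow $S$ with $n$ vertices and $t$ twist regions satisfies
\[
2^{\delta t^{1/23}}\le f(S)\le (n+1)^t .
\]
\end{theorem}

The upper bound is easy, and the content of the theorem is the lower bound. If $S$ has no parallel edges then $t=n$, and so $f(S)$ is superpolynomial in $n$. Together with Theorem~\ref{thm:reduced} below, Theorem~\ref{thm:main} determines $\log f(S)$ up to a polynomial for every prime shadow: each of $\log f(S)$ and $t+\log n$ is bounded by a fixed polynomial in the other.

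The {\em depth} of a shadow is the largest distance, in the dual graph, from a designated outer face. It is asked in \cite{MRS} whether large depth forces many knot types in $2$-connected shadows. For prime shadows it does.

\begin{corollary}\label{cor:depth}
Every prime shadow of depth $d$ has $2^{\Omega(d^{1/23})}$ knot types.
\end{corollary}

Here it would not suffice to exclude cut-vertices. Form a connected sum of $k$ trefoil shadows, attaching each summand to the previous one at an edge that shares no face with the edge used before. The result has no cut-vertex, its depth is linear in $k$, and it has $\binom{k+2}{2}$ knot types.

\subsection{Two sharp bounds}

We do not know whether the exponent $1/23$ can be raised to $1$. For shadows that look two-dimensional we do obtain the correct order, with no hypothesis on connectivity.

\begin{theorem}\label{thm:width}
There is a constant $\delta>0$ such that every shadow $S$ of tree-width $w$ satisfies $f(S)\ge\lfloor 2^{\delta w^2}\rfloor$.
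\end{theorem}

Thus $f(S)=2^{\Theta(n)}$ whenever $w=\Omega(\sqrt n)$. This includes the potholder shadows of \cite{EHLN}, which have $m^2$ vertices and contain the $m\times m$ grid. These shadows also show that Theorem~\ref{thm:width} is optimal up to the value of $\delta$.

Medina and Salazar \cite[Section 6]{MS} asked whether every reduced shadow with $n$ vertices has at least $n$ knot types or, failing that, at least a constant times $n$. The stronger statement is true.

\begin{theorem}\label{thm:reduced}
Every reduced shadow $S$ with $n$ vertices satisfies $f(S)\ge n$.
\end{theorem}

The shadow of the $(2,n)$ torus knot attains this bound for every odd $n\ge3$.

\subsection{Outline of the proof of Theorem~\ref{thm:main} and structure of this paper}

After discussing earlier work in Section~\ref{sec:related} and recalling the chord diagram of a shadow in Section~\ref{sec:basic}, we develop three ways of telling apart the diagrams of a shadow. Each applies to a configuration of chords with a size parameter $k$, and each yields $2^{\Omega(k)}$ knot types, whatever the rest of the shadow looks like.

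The first configuration consists of many clusters of chords that do not interact. Here we count linearly independent Vassiliev invariants (Section~\ref{sec:vass}), which also proves Theorem~\ref{thm:reduced}. The second consists of an arc that alternately crosses two other arcs. Here we lift the shadow to a braid with at most six strands, and use free groups to show that the determinant takes many values (Section~\ref{sec:braids}). The third consists of two arcs that run side by side through a sequence of tangles. The resulting knots may be mutants of each other, so we arrange that they are Montesinos knots and use their classification (Section~\ref{sec:tangles}).

In Section~\ref{sec:proof} we show that a prime shadow with many twist regions contains one of these configurations. Theorem~\ref{thm:width} is proved in Section~\ref{sec:width} by a different method: an extreme coefficient of the Kauffman polynomial allows us to simulate edge contractions in the Tait graph by crossing exchanges. We close with open questions in Section~\ref{sec:concluding}.

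\section{Related work}\label{sec:related}

Most of the literature asks whether a shadow has a diagram of one given knot. Taniyama \cite{Tan} answered this for the knots with at most five crossings, and Takimura \cite{Tak} for $6_2$. Alba and Salazar \cite{AS} recently turned these characterizations into linear-time algorithms. The knots carried by shadows with at most ten crossings were studied computationally in \cite{CCM,fert}. Even-Zohar, Hass, Linial and Nowik \cite{EHLN} proved that every knot lies above all sufficiently large potholder shadows. The main theorem of \cite{MRS} is that at least $2^{\sqrt[3]{n}}$ diagrams of any shadow are unknot.

The closest earlier result is due to Medina and Salazar \cite{MS}. They proved that every large reduced shadow has a diagram of a large torus knot $T_{2,m}$, of a large twist knot, or of a connected sum of many trefoils. Two of their ideas are used in Sections~\ref{sec:tangles} and~\ref{sec:proof}: to split the shadow at a vertex into two curves that cross many times in monotone order, and to lift these curves to a vertical tangle.

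Ping-pong arguments with transfer matrices were used by Agol and Krushkal \cite{AK} to show that planar triangulations have exponentially many chromatic polynomials. Miyazaki, Pohoata and Zheng \cite{MPZ} did the same for evaluations of chromatic polynomials, and Alon, Buci\'c and Gishboliner \cite{ABG} for numbers of spanning trees. From this circle of ideas we borrow, in Sections~\ref{sec:braids} and~\ref{sec:width}, the device of counting vectors first and then recovering a vector from boundedly many numbers. In those papers the graphs may be designed freely, whereas here the shadow is given.

\section{Basic facts on shadows}\label{sec:basic}

We regard a shadow $S$ as the image of a generic immersion of a circle $\Sigma$. The two preimages of a vertex are the {\em ends} of a {\em chord}, and we use the same name for the vertex and the chord. Two chords are {\em interlaced} if their ends alternate on $\Sigma$. The {\em interlacement graph} $\Gamma(S)$ has the chords as vertices, and the interlaced pairs as edges. The double points of a singular knot have an interlacement graph defined in the same way.

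Two closed curves in general position on the sphere cross an even number of times. Applying this to the two closed curves into which a vertex splits $S$, we get the parity condition of Gauss.

\begin{fact}\label{fac:gauss}
Every vertex of $\Gamma(S)$ has even degree.
\end{fact}

\begin{fact}\label{fac:conn}
If $S$ is reduced, then $\Gamma(S)$ has no isolated vertex. If $S$ is prime, then $\Gamma(S)$ is connected.
\end{fact}

\begin{proof}
An isolated chord is a cut-vertex of $S$. Suppose that $\Gamma(S)$ is disconnected. Cut $\Sigma$ open at a point, and choose a component whose ends span a minimal interval. Any other component with an end in this interval would lie between two consecutive ends of the chosen one, and so would span a smaller interval. Hence the two edges that leave the interval form a cut.
\end{proof}

\begin{fact}\label{fac:digon}
Let $x,y$ be vertices of a prime shadow that are joined by two edges. Then no third edge joins them, every other chord is interlaced with both or with neither, and the two edges bound a face.
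\end{fact}

\begin{proof}
Each edge from $x$ to $y$ is an arc of $\Sigma$ between consecutive ends. If two such arcs had a common end, we would see $xyx$ or $yxy$ on $\Sigma$, contrary to Fact~\ref{fac:gauss}. This gives the first two claims. It also shows that the two edges are not opposite at $x$, so the other two edges at $x$ lie on one side of the digon. The same holds at $y$. If these were different sides, the digon would be a $2$-edge cut.
\end{proof}

So in a prime shadow each twist region is a chain of digonal faces. By Reidemeister moves of Type II, the knot type depends only on the sum of the signs in each region. This proves the upper bound in Theorem~\ref{thm:main}.

Moreover, at least $n-t$ of the $n+2$ faces are digons, and no two digons share an edge. A shortest path in the dual graph thus visits at most $t+2$ faces that are not digons, and never two digons in a row. Hence the depth is at most $2t+4$, and Corollary~\ref{cor:depth} follows from Theorem~\ref{thm:main}.

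We often specify diagrams by a {\em height function} on $\Sigma$. A chord whose two ends have the same height is a {\em tie}. The lift of $S$ given by a height function is a singular knot whose double points are the ties, and each of its resolutions is represented by a diagram of $S$.

\section{Obtaining knots using Vassiliev invariants}\label{sec:vass}

Take an induced subgraph, possibly empty, of a graph $\Gamma$. If it has no isolated vertices, we call the multiset of the sizes of its components a {\em pattern} of $\Gamma$.

\begin{lemma}\label{lem:vass}
Let $K$ be a singular knot with interlacement graph $\Gamma$. The number of knot types among the resolutions of $K$ is at least the number of patterns of $\Gamma$.
\end{lemma}

\begin{proof}
For a chord diagram $Y$, let $\omega(Y)$ be the linear coefficient of the chromatic polynomial of its interlacement graph. It is nonzero exactly when this graph is connected, and it satisfies the four-term relation \cite{CDL}. On diagrams with $j\ge2$ chords it vanishes if some chord is isolated. By Kontsevich's theorem \cite{Kon} (see also \cite{CDM}), for each $j\ge2$ there is a Vassiliev invariant $v_j$ of order $j$ whose value on any singular knot with $j$ double points is $\omega$ of its chord diagram. Averaging over the two orientations, we may assume that $v_j$ is an invariant of unoriented knots.

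Give each double point a variable with values $0$ and $1$, for its negative and positive resolutions. Each function on the set of resolutions is then a unique multilinear polynomial. The polynomial of $v_j$ has degree at most $j$, and the monomial of a set $Y$ of $j$ double points has coefficient $\omega(Y)$.

For a pattern $\lambda=\{j_1,\dots,j_r\}$, let $v_\lambda=v_{j_1}\cdots v_{j_r}$ and $|\lambda|=j_1+\dots+j_r$. Then $v_\lambda$ has degree at most $|\lambda|$. If $|Y|=|\lambda|$, the coefficient of $Y$ in $v_\lambda$ is
\[
\sum \omega(Y_1)\cdots\omega(Y_r),
\]
summed over the ordered partitions of $Y$ into sets with $|Y_i|=j_i$. A term is nonzero only if every $Y_i$ is connected. So if $Y$ induces the pattern $\mu$, and $\lambda$ has at most as many parts as $\mu$, then the $Y_i$ in a nonzero term are the components of $Y$. In that case the coefficient is nonzero if and only if $\lambda=\mu$.

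Consider a nontrivial linear combination of the $v_\lambda$. Among the patterns that occur in it, choose $\mu$ with $|\mu|$ largest and, subject to this, with the most parts. If $Y$ induces $\mu$, then only $v_\mu$ contributes to the coefficient of $Y$, so the combination is not zero. Thus the $v_\lambda$ are linearly independent. They lie in the space of functions that depend only on the knot type, and the dimension of this space is the number of knot types.
\end{proof}

With a constant height function, the lemma says that $f(S)$ is at least the number of patterns of $\Gamma(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
By Facts~\ref{fac:gauss} and~\ref{fac:conn}, each component of $\Gamma(S)$ has at least three vertices. A connected graph has connected induced subgraphs of all smaller sizes. Given $j$ with $2\le j\le n$, select $j$ vertices by taking some whole components and a connected part of one more. If this last part is a single vertex, enlarge it to two, and remove from the preceding component a vertex that does not disconnect it. This gives a pattern $\lambda$ with $|\lambda|=j$. Counting the empty pattern, we have $n$ patterns.
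\end{proof}

\section{Obtaining knots using braids}\label{sec:braids}

\noindent{\bf Definition. (Plait).} A {\em $k$-plait} consists of disjoint arcs $\alpha,\beta,\gamma$ of $\Sigma$, chords $a_1,\dots,a_k$ from $\alpha$ to $\beta$, and chords $b_1,\dots,b_k$ from $\alpha$ to $\gamma$, such that for suitable directions of the three arcs:
\begin{itemize}
\item along $\alpha$ the chords occur in the order $a_1,b_1,a_2,b_2,\dots,a_k,b_k$;
\item along $\beta$ they occur in the order $a_1,\dots,a_k$, and along $\gamma$ in the order $b_1,\dots,b_k$.
\end{itemize}
Any number of other chords may have ends on these arcs.

\begin{lemma}\label{lem:plait}
If $S$ has a $k$-plait, then $f(S)\ge 2^{k/225-4}$.
\end{lemma}

\begin{proof}
We may assume that $k>900$. We show that the determinant takes many values.

\medskip\noindent{\em Step 1: a matrix coefficient.}
Choose a height function that maps each of $\alpha,\beta,\gamma$ increasingly onto $[0,1]$, and whose ties are exactly the $2k$ chords of the plait. On each of the three remaining arcs of $\Sigma$, we take the height to be monotone if the arc joins height $0$ to height $1$, and to avoid $(0,1)$ otherwise. Between heights $0$ and $1$ the lift is a singular braid with four or six strands. Resolving a double point inserts a generator $\sigma_j$ or its inverse.

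We use the Kauffman bracket \cite{Kau} at $A=e^{\pi\mathrm i/4}$. Here the loop value is $0$, and the bracket of a knot diagram is its determinant times an eighth root of unity. Let $L$ be the free $\Z[\mathrm i]$-module on the crossingless matchings of the four or six points, and let $V=L\otimes\mathbb C$, so that $\dim V\le5$. The Temperley--Lieb generators act on $L$ with $e_j^2=0$ and $e_je_{j\pm1}e_j=e_j$. Up to powers of $A$, the braid $\sigma_j^{\pm1}$ acts as $1\mp\mathrm ie_j$, and we use this as the action of the braid group.

Start with the resolution that inserts $\sigma_j^{-1}$ at every double point. Switching one double point inserts an extra $\sigma_j^2=1-2\mathrm ie_j$, which we conjugate down to the bottom of the braid. We obtain operators $g_1,\dots,g_{2k}$, one for each of $a_1,b_1,\dots,a_k,b_k$, a vector $v\in V$ and a functional $\phi$, such that
\[
F(\epsilon)=\phi\bigl(g_{2k}^{\epsilon_{2k}}\cdots g_1^{\epsilon_1}v\bigr),\qquad \epsilon\in\{0,1\}^{2k},
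\]
is an eighth root of unity times the determinant of the resolution $\epsilon$. In particular $F$ is never zero, and it takes at most $8f(S)$ values.

\medskip\noindent{\em Step 2: a relation.}
Fix $i$, and write $g=g_{2i-1}=1+2N$ and $g'=g_{2i}=1+2N'$. Each of $N,N'$ is conjugate by a braid to some $-\mathrm ie_j$, so $N^2=N'^2=0$.

The braid group acts on $L/2L$ through the symmetric group. Modulo $2$, the operators $1+N$ and $1+N'$ are the transpositions of the strands $\alpha,\beta$ and of the strands $\alpha,\gamma$. This pair of transpositions is conjugate to the pair $\sigma_1,\sigma_2$, and so $NN'N\equiv N \pmod 2$.

The submodule $e_jL$ is spanned by the matchings that join $j$ to $j+1$. Hence $NL$ is a direct summand of $L$, and it follows that the restriction of $NN'$ to $NL$ is congruent to the identity modulo $2$. Its characteristic polynomial $\chi$ is therefore monic over $\Z[\mathrm i]$ and satisfies
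\begin{equation}\label{eq:chi}
\chi(NN')N=0,\qquad \chi(0)\ne0 .
\end{equation}

\medskip\noindent{\em Step 3: a stable stretch.}
For $0\le i\le k$, let $U_i$ be the span of all vectors $g_{2i}^{\epsilon_{2i}}\cdots g_1^{\epsilon_1}v$, and let $\Phi_i$ be the span of all functionals $\phi\, g_{2k}^{\epsilon_{2k}}\cdots g_{2i+1}^{\epsilon_{2i+1}}$. The $U_i$ increase, the $\Phi_i$ decrease, and all have dimension between $1$ and $5$. So there is a set $I\subseteq\{2,\dots,k\}$ of at least $k/9-1$ consecutive indices such that $U_{i-1}=U_i=:U$ and $\Phi_{i-1}=\Phi_i=:\Phi$ for all $i\in I$.

For $i\in I$, the operators $g_{2i-1}$ and $g_{2i}$ preserve $U$ and the annihilator $\Phi^\perp$. Hence they act on $W=U/(U\cap\Phi^\perp)$. Let $P(\epsilon)\in GL(W)$ be the part of the product in $F$ that comes from the indices in $I$. The value $F(\epsilon)$ depends on these factors only through $P(\epsilon)$. Conversely, choose bases of $U$ and $\Phi$ from their spanning sets. We see that $P(\epsilon)$ is determined by the values of $F$ at no more than $25$ fixed settings of the other coordinates. So $P$ takes at most $(8f(S))^{25}$ values.

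\medskip\noindent{\em Step 4: free groups.}
Let $i\in I$. We claim that $g$ and $g'$ generate a free group of rank two in $GL(W)$.

The chord $a_i$ is interlaced with one of $b_{i-1}$ and $b_i$, since on $\alpha$ these lie on opposite sides of $a_i$, while $\gamma$ lies on one side. The coefficient $c_2$ of $z^2$ in the Conway polynomial has second difference $\pm1$ at two interlaced double points. So for some resolution, switching $a_i$ changes the parity of $c_2$. The determinant is congruent to $\pm(1-4c_2)$ modulo $8$, so it changes too. Thus $F$ depends on $\epsilon_{2i-1}$, and $N$ is not zero on $W$.

By \eqref{eq:chi}, $NN'$ has an eigenvector $x\in NW$ whose eigenvalue $\kappa$ is a nonzero algebraic integer. Put $y=N'x$. Then $Nx=0$, $Ny=\kappa x$ and $N'y=0$. So $x,y$ span a plane on which $g$ and $g'$ act as
\[
\begin{pmatrix}1&2\kappa\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2&1\end{pmatrix}.
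\]
If $|\kappa|\ge1$, these generate a free group, by ping-pong on the two sets of vectors in which one coordinate has larger modulus than the other. Freeness is preserved by Galois conjugation, and some conjugate of $\kappa$ has modulus at least $1$. This proves the claim.

\medskip\noindent{\em Step 5: counting.}
Let $R\subseteq GL(W)$ be finite and nonempty. By Step 4, the $2|R|$ edges $\{r,gr\}$ and $\{r,g'r\}$, for $r\in R$, are distinct and form a forest. Hence $|R\cup gR\cup g'R|\ge2|R|$. Applying this once for each $i\in I$, we find that $P$ takes at least $2^{|I|}$ values. So $(8f(S))^{25}\ge2^{k/9-1}$, and the lemma follows.
\end{proof}

\section{Obtaining knots using rational tangles}\label{sec:tangles}

The ends of a chord $c_0$ cut $\Sigma$ into two open arcs $\alpha$ and $\beta$. A {\em timing at $c_0$} is a parametrization of both arcs, each in either direction, by the same interval of real numbers, which we call times. A chord other than $c_0$ is {\em mixed} if it has one end on each arc, and {\em pure} otherwise.

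Two such chords {\em conflict} if they are interlaced on the circle obtained by following $\alpha$ forwards in time and then $\beta$ backwards. Thus two mixed chords conflict when their order on $\alpha$ differs from their order on $\beta$. For all other pairs, conflict is the same as interlacement. A {\em fork} is a triple of chords $c,y,y'$, where $y$ and $y'$ are mixed and both conflict with $c$.

\bigskip
\noindent{\bf Definition. (Bead).} A {\em bead} is a pair of subarcs $\alpha'\subset\alpha$ and $\beta'\subset\beta$ with the following properties.
\begin{itemize}
\item The six ends of some fork lie on $\alpha'\cup\beta'$.
\item The images of $\alpha'$ and $\beta'$ lie in a closed disk $\Delta$ that avoids $c_0$, and they meet $\partial\Delta$ exactly at their four endpoints, which are not vertices.
\end{itemize}
Beads are {\em separated} if they lie within pairwise disjoint intervals of time. Other parts of $S$ may enter $\Delta$, and the disks of separated beads may overlap.

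\bigskip
We use the classification of Montesinos knots, due to Bonahon; see \cite[Theorem 12.29]{BZ}. If a Montesinos knot is built from at least four rational tangles whose fractions are neither integers nor $\infty$, together with any integer tangles, then its knot type determines the cyclic sequence of these fractions in $\Q/\Z$, up to rotation and reversal.

\begin{lemma}\label{lem:beads}
If some timing of $S$ has $k\ge4$ separated beads, then $f(S)\ge 2^k/(2k+2)$.
\end{lemma}

\begin{proof}
Let $\Delta_0$ be the complement of a small open disk around $c_0$, so small that $\Delta_0$ contains the disks of all the beads. Choose heights $0<z_1<z_1'<\dots<z_k<z_k'<1$. We lift the parts of $\alpha$ and $\beta$ in $\Delta_0$ to two strings that run from the bottom to the top of $\Delta_0\times[0,1]$.

The two arcs of the $j$th bead start at height $z_j$, end at height $z'_j$, and stay between these heights. Everywhere else the two strings increase monotonically, with no ties. So the cylinder is a stack of $k$ {\em slabs} $\Delta_0\times[z_j,z_j']$, each containing only the lift of one bead, with two-strand braids between them. We use the vertical direction of this stack as the direction in which tangles are added. Then the braids are integer tangles, and a rational tangle in a slab has a well-defined fraction in $\Q/\Z$. The fraction is not $\infty$, because both strings cross the slab.

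We claim that each slab can be filled with two rational tangles whose fractions are distinct and nonzero in $\Q/\Z$.

Consider a bead $\alpha',\beta'$ with disk $\Delta$ and fork $c,y,y'$. Its endpoints lie on $\partial\Delta$, so they can slide vertically without changing any crossing. Hence every assignment of crossings to $\alpha'\cup\beta'$ is realized in the slab, and the slab is then homeomorphic to the tangle given by this diagram in $\Delta$.

To choose the crossings we use an auxiliary height function. Give $c,y,y'$ distinct positive heights. If $c$ is pure, give it the lowest one. If $c$ is mixed, give the lowest one to a chord that is the middle one of the three on neither $\alpha'$ nor $\beta'$. In both cases the sequence of heights along each arc is unimodal. So it extends to a height function on $\alpha'\cup\beta'$ that vanishes at the four endpoints, has exactly one critical point on each arc, and has no ties other than $c,y,y'$. We place the two maxima away from the crossings. Each of the eight resolutions of the ties is then a braid capped off by two arcs, and so it is a rational tangle.

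Put these eight tangles in the slab, and close each of them by joining its two top ends and its two bottom ends. We obtain the resolutions of a singular knot that follows $\alpha'$ forwards and $\beta'$ backwards. Its interlacement graph is the conflict graph of the fork, which is connected and has three vertices. This graph has three patterns, so by Lemma~\ref{lem:vass} the closures include two distinct nontrivial knots. The closure depends only on the fraction in $\Q/\Z$, and it is trivial if the fraction is zero. This proves the claim.

It remains to lift the two short arcs through $c_0$. In the ball complementary to $\Delta_0\times[0,1]$ they form a tangle with one crossing, which is rational. The two choices at $c_0$ give different rational tangles, so we can fix a choice whose fraction, with respect to the stack, is not $\infty$.

The $2^k$ choices provided by the claim now give diagrams of $S$ that represent Montesinos knots. They have $k$ non-integer tangles in the slabs, and possibly one more, which is the same for all choices. By the classification, each knot type arises from at most $2(k+1)$ choices.
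\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The last ingredient says that one of our three tools always applies.

\begin{lemma}\label{lem:structure}
Let $k\ge4$, and let $S$ be a prime shadow with $t\ge2\cdot10^7k^{23}$ twist regions. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma(S)$ has an induced subgraph with $k$ components, each with $k$ vertices.
\item[(b)] $S$ has a $k$-plait.
\item[(c)] Some timing of $S$ has $k$ separated beads.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was proved in Section~\ref{sec:basic}. For the lower bound, Theorem~\ref{thm:reduced} gives $f(S)\ge2$, so by adjusting $\delta$ we may assume that $t$ is large. Apply Lemma~\ref{lem:structure} with the largest admissible $k$. In case (a), every subset of $\{2,\dots,k\}$ is a pattern, and Lemma~\ref{lem:vass} gives $f(S)\ge2^{k-1}$. In cases (b) and (c) we use Lemmas~\ref{lem:plait} and~\ref{lem:beads}. In every case $f(S)\ge2^{k/225-4}$.
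\end{proof}

The proof of Lemma~\ref{lem:structure} relies on two propositions, which share the following setting. The shadow $S$ is prime, and we have a timing at a chord $c_0$. There are mixed chords $x_0,\dots,x_m$, from pairwise distinct twist regions, such that both ends of $x_i$ occur at time $i$.

For $1\le i\le m$, {\em gap} $i$ is the part of $\alpha\cup\beta$ with times in $(i-1,i)$. A {\em window} is a time interval $[a,b]\subseteq[0,m]$ with integer endpoints. A chord is {\em internal} to the window if both its ends have times in $(a,b)$. A gap of the window {\em leaks} if it contains an end of a chord that is not internal. Following $\alpha$ from time $a$ to time $b$, and then $\beta$ from time $b$ to time $a$, we trace a closed curve, the {\em curve of the window}. Its crossings are the internal chords, and two of them are interlaced on this curve exactly when they conflict.

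\begin{proposition}\label{pro:leak}
If some window has at least $4k^2$ leaking gaps, then $S$ has a $k$-plait.
\end{proposition}

\begin{proof}
For each leaking gap choose a chord that makes it leak. Its end in the gap lies on $\alpha$ or on $\beta$. Its other end lies on one of the two arcs that remain when the window is removed from $\Sigma$. Some $k^2$ of the chords agree in both respects, say with their ends in the gaps on $\alpha$. By the Erd\H os--Szekeres theorem, $k$ of them, $b_1,\dots,b_k$, occur in this order on $\alpha$ and monotonically on the outside arc. Let $a_j$ be the chord $x_i$ at the start of the gap of $b_j$. These chords form a $k$-plait.
\end{proof}

\begin{proposition}\label{pro:fork}
If three consecutive gaps of a window do not leak, then the window has a fork of internal chords.
\end{proposition}

\begin{proof}
Let the gaps be $g-1,g,g+1$, and suppose that there is no such fork. Then every internal chord conflicts with at most one internal mixed chord. A chord with ends in gaps $i<j$ conflicts with $x_i,\dots,x_{j-1}$. So an internal chord other than the $x_i$ has its ends in the same gap or in consecutive gaps.

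We claim first that a pure chord $c$ with an end in gap $g$ conflicts with no mixed chord. Say that $c$ has its ends on $\alpha$. It is internal, so both its ends lie in the three gaps. A mixed chord that conflicts with $c$ has an end between those of $c$, and so it is internal too. Hence there is at most one such chord. But these chords are the crossings of two closed curves, namely the image of $\beta$ and the image of the part of $\alpha$ between the ends of $c$. So their number is even, and it must be zero.

We claim next that a mixed chord $y$ with both ends at times in $[g-1,g]$ conflicts with no internal chord. An internal pure chord in conflict with $y$ would have an end in gap $g$, contrary to the first claim. So $y$ conflicts with at most one internal chord. By Fact~\ref{fac:gauss}, applied to the curve of the window, it conflicts with none.

Taking $y=x_{g-1}$ and $y=x_g$, we see that every chord with an end in gap $g$ has both ends there. By the first claim, the pure chords in gap $g$ are then interlaced only with each other. Since $\Gamma(S)$ is connected, there are none. By the second claim, the mixed chords in gap $g$ occur in the same order on $\alpha$ and on $\beta$. So $x_{g-1}$ and $x_g$ are joined by a chain of digons, although they lie in distinct twist regions. This is a contradiction.
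\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Put $s=4k^2$, $m=k(3s^2+2)\le50k^5$ and $M=m^2+1$. Then $t>2k^3M^2$.

Choose one chord from each twist region, and let $\Gamma_0$ be the subgraph of $\Gamma(S)$ that they induce. By Fact~\ref{fac:digon}, we can obtain $\Gamma_0$ from $\Gamma(S)$ by repeatedly deleting one of two vertices that have the same neighbours apart from each other. Hence $\Gamma_0$ is connected.

Suppose first that all degrees in $\Gamma_0$ are less than $M$. We construct the components in (a) one at a time. If fewer than $k$ have been chosen, delete them together with their neighbours. This removes at most $k^2M$ vertices and leaves at most $k^2M^2$ components. Since $t>k^2M+k^3M^2$, one of these has at least $k$ vertices, and we choose a connected set of $k$ vertices in it. So (a) holds.

Suppose now that some chord $c_0$ has at least $M$ neighbours in $\Gamma_0$. They join the two arcs $\alpha,\beta$ determined by $c_0$. By the Erd\H os--Szekeres theorem, $m+1$ of them occur in the same order or in opposite orders on the two arcs. With a suitable timing, we are in the setting of the two propositions. Assume that (b) fails, so that every window has fewer than $s$ leaking gaps.

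Divide $[0,m]$ into $k$ windows with $3s^2+2$ gaps each. To prove (c) it suffices to find a bead in the interior of each such window $W$. Discard the first and last gaps of $W$, and divide the rest into $s$ windows with $3s$ gaps each. One of them, $W'$, contains no gap that leaks from $W$. Since fewer than $s$ gaps leak from $W'$, some three consecutive gaps of $W'$ do not. By Proposition~\ref{pro:fork}, $W'$ has a fork of internal chords.

Let $Z$ be the curve of $W'$, and let $R$ consist of $c_0$ and the part of $S$ traced at times outside the interior of $W$. The set $R$ is the union of four curves that end at $c_0$, so it is connected. It is disjoint from $Z$, by the choice of $W'$. Hence $R$ lies in one face of $Z$. Slightly enlarging the complement of this face, we obtain a closed disk $\Delta$ that contains $Z$ in its interior and avoids $R$, and whose boundary is in general position.

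Extend the parts of $\alpha$ and $\beta$ in $W'$, forwards and backwards in time, until they first meet $\partial\Delta$. Since $\Delta$ avoids $R$, this happens at times in the interior of $W$. The two extended arcs form a bead.
\end{proof}

\section{Proof of Theorem~\ref{thm:width}}\label{sec:width}

Let $G$ be a Tait graph of $S$. Its vertices are the shaded faces in a checkerboard colouring, and its edges are the crossings. A diagram of $S$ is specified by the set $X\subseteq E(G)$ of edges with positive checkerboard sign. We write $G|X$ for the spanning subgraph with edge set $X$, and $G/X$ for the result of contracting $X$.

\subsection{An invariant that sees contractions}

Let $\sum u_{rs}a^rz^s$ be the regular isotopy version of the Kauffman polynomial of the diagram $X$, and let $T$ denote the Tutte polynomial. Thistlethwaite \cite{Thi} proved that $u_{rs}=0$ whenever $r+s>n$ and that, with the appropriate convention for signs,
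\begin{equation}\label{eq:thi}
\sum_r u_{r,n-r}\,\tau^r=T_{G|X}(0,\tau)\;T_{G/X}(\tau,0).
\end{equation}
The right-hand side is nonzero if $G|X$ has no bridges and $G/X$ has no loops. In that case \eqref{eq:thi} records the terms of highest total degree in the Kauffman polynomial, which is a knot invariant up to a power of $a$.

Write $\low$ for the lowest nonzero coefficient of a polynomial. For a connected loopless graph $J$, let $\theta(J)=\low T_J(\tau,0)$. We conclude that, for $X$ as above, the positive integer
\[
B(X)=\low T_{G|X}(0,\tau)\cdot\theta(G/X)
\]
depends only on the knot type of the diagram $X$.

Recall that $T_J(\tau,0)=\pm P_J(q)/q$, where $P_J$ is the chromatic polynomial and $q=1-\tau$. So $\theta$ ignores parallel edges. We need two further properties.

\begin{itemize}
\item[(P1)] If $J_1\cap J_2$ is a nonempty complete graph, then $\theta(J_1\cup J_2)=\theta(J_1)\theta(J_2)/\theta(J_1\cap J_2)$.
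\item[(P2)] If nonadjacent vertices $u,v$ of $J$ are joined by two paths whose interiors lie in different components of $J-\{u,v\}$, then $\theta(J+uv)=\theta(J)$.
\end{itemize}

Property (P1) follows from the same formula for chromatic polynomials. For (P2), let $J'$ be obtained by identifying $u$ and $v$, so that $T_{J+uv}=T_J+T_{J'}$. The order of vanishing of $T_J(\tau,0)$ at $\tau=0$ is the number of blocks of $J$ \cite{WZ}. The identification splits the block that contains $u$ and $v$, so $J'$ has more blocks than $J$, and it does not affect the lowest coefficient.

\subsection{A family of triangulations}

Start with a wheel whose rim is the $4$-cycle $gxyh$. The operation $\sx$ adds a vertex in the outer face, joins it to $g,x,y$, and calls it the new $x$. The operation $\sy$ adds a vertex in the outer face, joins it to $x,y,h$, and calls it the new $y$. For a word $\mathbf w$ in $\sx$ and $\sy$, let $H_{\mathbf w}$ be obtained by performing the operations from left to right and finally adding the edge $xh$. It is a simple triangulation of the sphere.

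The successive vertices $x$ form an induced path, and so do the successive vertices $y$. We call the edges of these two paths {\em rail edges}. They correspond to the letters of $\mathbf w$, and no triangle contains two of them. Up to parallel edges, contracting a rail edge amounts to deleting its letter.

At any stage before $xh$ is added, let $\nu$ be the number of vertices. Let $P_0$ count the proper $q$-colourings, let $P_1$ count those in which $x$ and $h$ have the same colour, and let $P_2$ count those in which $y$ and $g$ have the same colour. The operation $\sx$ replaces these by
\[
(q-3)P_0+P_2,\qquad P_0-P_1,\qquad (q-2)P_2 .
\]
Let $p_0,p_1,p_2$ be the values at $q=1$ of $(-1)^\nu P_0$, $(-1)^{\nu-1}P_1$ and $(-1)^{\nu-1}P_2$, each divided by $q(q-1)$. The wheel has $\mathbf p=(p_0,p_1,p_2)=(3,1,1)$, and the operations act by
\[
\sx:\ \mathbf p\mapsto(2p_0+p_2,\ p_0+p_1,\ p_2),\qquad
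\sy:\ \mathbf p\mapsto(2p_0+p_1,\ p_1,\ p_0+p_2).
\]
Let $\mathbf p(\mathbf w)$ be the vector reached after the word $\mathbf w$. The chromatic polynomial of $H_{\mathbf w}$ is $P_0-P_1$, so $\theta(H_{\mathbf w})=p_0+p_1$.

\begin{proposition}\label{pro:words}
Among words of a given length, the ratios $\theta(H_{\mathbf w}):\theta(H_{\mathbf w\sx}):\theta(H_{\mathbf w\sy\sx})$ determine $\mathbf w$.
\end{proposition}

\begin{proof}
The three numbers are $p_0+p_1$, $3p_0+p_1+p_2$ and $7p_0+4p_1+p_2$, evaluated at $\mathbf p(\mathbf w)$. These linear forms are independent, so the ratios determine $\mathbf p(\mathbf w)$ up to a positive scalar.

The cone defined by $p_1,p_2\ge0$ and $|p_1-p_2|<p_0$ contains $(3,1,1)$. On this cone, the operation $\sx$ produces a vector whose difference $p_1-p_2$ equals the old value of $p_0+p_1-p_2$, which lies strictly between $0$ and $2p_0$. So $\sx$ maps the cone into its part with $p_1>p_2$. Symmetrically, $\sy$ maps it into its part with $p_1<p_2$. Thus the ray of $\mathbf p(\mathbf w)$ reveals the last letter. Both maps are invertible, so we can undo this letter and continue.
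\end{proof}

\subsection{Finding the triangulations in the Tait graph}

A {\em thick model} of a triangulation $H$ in $G$ consists of the following.
\begin{itemize}
\item Pairwise disjoint sets $V_u\subseteq V(G)$, for $u\in V(H)$, each inducing a connected bridgeless subgraph. We call them {\em nodes}.
\item For each edge $uv$ of $H$, four paths from $V_u$ to $V_v$. All these paths are edge-disjoint, and their interiors are disjoint from each other and from the nodes.
\end{itemize}

\begin{lemma}\label{lem:model}
Let $H$ be the triangulation of the word $(\sx\sy)^{\ell+1}\sy\sx$. If $G$ has a thick model of $H$, then $f(S)\ge2^{\ell/3}$.
\end{lemma}

\begin{proof}
Choose a model in which the union of the nodes is as large as possible. Let $G'$ be the plane graph obtained by contracting each node $V_u$ to a vertex $u$ and deleting loops. Call the components of $G'-V(H)$ {\em pieces}.

For an edge $uv$ of $H$, its four paths cut the sphere into four regions. Since $H-\{u,v\}$ is connected, all other nodes and all other paths lie in a single one of these regions. Call the two paths that do not bound this region {\em inner}.

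We claim that an inner path $Q$ either is a single edge, or has its interior in a piece that meets no other path of the model and has only $u$ and $v$ as neighbours. Otherwise, one of the two regions beside $Q$ contains a path from the interior of $Q$ to the interior of the path $Q'$ on the other side of that region. Together with initial segments of $Q$ and $Q'$, it forms a path or cycle that starts and ends in $V_u$. We could add its vertices to $V_u$ and shorten $Q$ and $Q'$, contrary to the choice of the model.

Taking one inner path for each edge, we get a subdivision of $H$ in $G'$, and each of its faces is incident with three pairwise adjacent vertices of $H$. Every piece either contains the interior of one of these paths or lies in one of these faces. Hence the neighbours of each piece form a clique of $H$. Likewise, two nodes that are adjacent in $G'$ are adjacent in $H$.

Let $Y$ be a set of rail edges. For each $uv\in Y$, merge $V_u$, $V_v$ and the two inner paths of $uv$ into one node. The merged nodes still induce connected bridgeless subgraphs. Let $X(Y)$ consist of the loops of $G$ and the edges with both ends in the same node, after merging. Then $G|X(Y)$ has no bridges and $G/X(Y)$ has no loops.

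By the claim and (P2), we can add to $G/X(Y)$ all the missing edges of $H/Y$ without changing $\theta$. The resulting graph consists of $H/Y$ together with what remains of the pieces, each attached along a clique. By (P1),
\[
\theta(G/X(Y))=\theta(H/Y)\prod_C\rho_C(Y),
\]
where $C$ runs over the pieces, and $\rho_C(Y)>0$ depends only on which edges between neighbours of $C$ belong to $Y$. At most one of these edges is a rail edge.

Now take $Y=Y_1\cup Y_2$, where $Y_1$ is chosen among the first $2\ell$ letters and $Y_2$ among the last two. The two remaining letters give one uncontracted edge on each rail, so no merged node involves both $Y_1$ and $Y_2$. The polynomial $T_{G|X(Y)}(0,\tau)$ is a product over the merged nodes and the remaining loops. Therefore
\begin{equation}\label{eq:split}
B(X(Y))=\theta(H/Y)\,\lambda(Y_1)\,\mu(Y_2)
\end{equation}
for some positive functions $\lambda$ and $\mu$.

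Let $\mathbf w$ be any word of length $\ell$. Choose $Y_1$ to delete one letter from each of the first $\ell$ pairs $\sx\sy$, so as to leave $\mathbf w$. Choose $Y_2$ in the three ways that leave the empty word, $\sx$ and $\sy\sx$. We obtain three diagrams of $S$, whose knot types determine their values of $B$. In the ratios of these values $\lambda(Y_1)$ cancels, and the three values of $\mu$ do not depend on $\mathbf w$. By \eqref{eq:split} and Proposition~\ref{pro:words}, the three knot types determine $\mathbf w\sx\sy$. Hence $f(S)^3\ge2^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By adjusting $\delta$ we may assume that $w$ is large. The shadow $S$ is the medial graph of $G$, so its carving-width is twice the branch-width of $G$ \cite{ST}. The tree-width of a graph is at most a constant times its carving-width, and its branch-width exceeds its tree-width by at most one. Thus $G$ has tree-width $\Omega(w)$. Being planar, it has a square grid of side $\Omega(w)$ as a minor \cite{RST}.

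Let $H$ be as in Lemma~\ref{lem:model}. Form a cubic plane graph $\widehat H$ by replacing each edge of $H$ with four parallel edges, and then each vertex with a small cycle around it. Apart from $g$ and $h$, the vertices of $H$ have bounded degree and are arranged periodically along a strip, with $g$ on one side and $h$ on the other. Drawing the cycles of $g$ and $h$ as long thin rectangles along the two sides, we see that $\widehat H$ is a minor of a grid with $O(1)$ rows and $O(\ell)$ columns. Folding this grid back and forth shows that it is a minor of a square grid of side $O(\sqrt\ell)$.

So $\widehat H$ is a minor of $G$ for some $\ell=\Omega(w^2)$. Since $\widehat H$ is cubic, $G$ contains a subdivision of it, and this is a thick model of $H$. The theorem follows from Lemma~\ref{lem:model}.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:concluding}

Each of the three tools behind Theorem~\ref{thm:main} gives a bound that is exponential in its parameter $k$. The exponent $1/23$ comes entirely from Lemma~\ref{lem:structure}, which we have not tried to optimize. Theorem~\ref{thm:width} gives an exponential bound for shadows of the largest possible tree-width. The pretzel shadows with three crossings in each column, which have bounded tree-width, give one by Lemma~\ref{lem:beads}. We expect such a bound to hold in general, but we have not proved it.

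\begin{question}
Does every prime shadow with $t$ twist regions have $2^{\Omega(t)}$ knot types?
\end{question}

The main difficulty seems to lie in shadows that contain many short braided regions spread over a tree-like or two-dimensional frame. We can extract many knots from one such region, but we do not know how to show that the contributions of different regions multiply.

Finally, our arguments use carefully chosen diagrams, and say nothing about typical ones.

\begin{question}
Is there an $\varepsilon>0$ such that, on every prime shadow with $t$ twist regions and $t$ large, no knot type accounts for more than a fraction $2^{-t^\varepsilon}$ of the diagrams?
\end{question}

\end{document}
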